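\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\dasc}{dasc}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\dA}{dA}
\DeclareMathOperator{\RA}{RA}
\DeclareMathOperator{\di}{di}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}
\title{The growth of difference ascent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an ascent sequence, each entry is at most one more than the number of earlier ascents. Dukes and Sagan obtained $d$-ascent sequences by counting every step from $a$ to $b>a-d$ as an ascent. As $d$ runs from $0$ to $n$, the number of these sequences of length $n$ rises from the Fishburn number to $n!$. We prove that it equals $n!\exp(n\ga(d/n)+O(\log^2n))$ uniformly over this whole range. The function $\ga$ is given by a delay differential equation and has infinitely many phase transitions, of orders $4,6,8,\ldots$. For $d$ proportional to $n$ we obtain an asymptotic equivalent and a central limit theorem. The method applies to an arbitrary definition of ascent, with error $O(\sqrt n\log n)$ in the exponent. It shows that Zagier's growth constant $6/\pi^2$ is the smallest possible when ascents are defined by a tournament, the largest being $1/(2\log2)$. We also find the two generating functions requested by Dukes and Sagan.
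\end{abstract}

\section{Introduction}

Let $\al=a_1a_2\ldots a_n$ be a word whose letters are nonnegative integers. Write $|\al|=n$ and $\al_k=a_1\ldots a_k$. A {\em rule} is any set $R$ of ordered pairs of letters. An index $k$ is an {\em ascent} for this rule if $(a_k,a_{k+1})\in R$, and $\asc_R\al$ is the number of ascents. We call $\al$ an {\em $R$-ascent sequence} if
\begin{enumerate}
\item[(R1)] $a_1=0$, and
\item[(R2)] $a_{k+1}\le1+\asc_R\al_k$ for $1\le k<n$.
\end{enumerate}
Those of length $n$ form the set $\RA_n$. The rule $\{(a,b)\mid b>a-d\}$ gives the {\em $d$-ascent sequences}, and then we write $\dasc\al$ and $\dA_n$. For example, $0103$ is a $2$-ascent sequence. It is not a $1$-ascent sequence, since $010$ has only one ascent when $d=1$. If $d\ge n$ then every step is an ascent and $\#\dA_n=n!$.

The case $d=0$ is the set $\A_n$ of ascent sequences of Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BCDK}. They encode unlabeled $(2+2)$-free posets and are counted by the Fishburn numbers, for which Zagier~\cite{Zag} proved
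\begin{equation}\label{zag}
\#\A_n\sim\frac{12\sqrt3}{\pi^{5/2}}\,e^{\pi^2/12}\,\sqrt n\;n!\left(\frac6{\pi^2}\right)^n .
\end{equation}
Hwang and Jin~\cite{HJ} treated many related families by a saddle-point method. Hwang, Jin and Schlosser~\cite{HJS} showed that the number of ascents is asymptotically normal. These arguments all begin with a generating function which is a sum of finite products.

The case $d=1$ was studied by B\'enyi, Claesson and Dukes~\cite{BCD}. Dukes and Sagan~\cite{DS} introduced general $d$, related the sequences to matrices, matchings, permutations and posets, and left their generating function as an open problem. The bijective theory has been carried further by Zang and Zhou~\cite{ZZ} and by Cerbai, Claesson and Sagan~\cite{CCS}. Callan~\cite{Cal} considered the rules $a>b$ and $a=b$.

Our aim is to count such sequences without a generating function. We compare them with random words, and this determines the exponential growth of $\#\RA_n/n!$ for every rule. For $d$-ascent sequences the answer is
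$$
\#\dA_n=n!\,\exp\big(n\ga(d/n)+O(\log^2n)\big)\qquad(0\le d\le n),
$$
where $\ga$ is an explicit function increasing from $\log(6/\pi^2)$ to $0$. The comparison is in the spirit of Dobi\'nski's formula and Stam's urn model for set partitions~\cite{Sta}. Slowly varying transfer matrices, our other tool, were used for integer partitions by Holroyd, Liggett and Romik~\cite{HLR} and by Kane and Rhoades~\cite{KR}.

Section~\ref{rules} deals with arbitrary rules and with tournaments. In Section~\ref{growth} we define $\ga$ and locate its singularities. The uniform estimate is proved in Section~\ref{unif} and is sharpened in Section~\ref{large} for $d$ proportional to $n$. Section~\ref{gf} contains the generating functions, and the last section says what remains open. Throughout, $x_+=\max(x,0)$.

\section{Rules}\label{rules}

We assume that $R$ contains a pair from $\{0,1\}^2$, since otherwise $\#\RA_n=2^{n-1}$. Put $K(a,b)=u$ if $(a,b)\in R$ and $K(a,b)=1$ if not. Let $K_m(u)$ be the matrix of these numbers for $0\le a,b<m$, and let $\rho_m(u)$ be its Perron root.

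For $m\ge2$ this root is continuous and strictly increasing in $u$, with $\rho_m(1)=m$. Also $\rho_m(u)\ge\sqrt u$ for $u\ge1$, because some closed walk of length two contains an ascent. So for $2\le m\le M$ there is a unique $u_m=u_m(M)$ with
$$
\rho_m(u_m)=M,
$$
and $M^2\ge u_2\ge\dots\ge u_M=1$.

\begin{thm}\label{general}
For every such rule and $n\ge2$,
$$
\log\#\RA_n=\max_{2\le M\le n+1}\Big(n\log M-\sum_{m=2}^{M-1}\log u_m(M)\Big)+O(\sqrt n\log n),
$$
where the implied constant does not depend on $R$.
\end{thm}

The {\em level} of a nonempty sequence is $\ell(\al)=2+\asc_R\al$, and the empty sequence has level $1$. Thus the letters which may follow $\al$ are those less than $\ell(\al)$. An $R$-ascent sequence {\em arrives} at $M$ if it has level $M$ and its proper prefixes have smaller level. Let
$$
G_M(t)=\sum_{\al\text{ arrives at }M}t^{|\al|},\qquad \Phi(M)=G_M(1/M).
$$

\begin{lem}\label{sandwich}
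For $n\ge1$,
$$
\max_{2\le M\le n+1}M^n\Phi(M)\le\#\RA_n\le\sum_{M=2}^{n+1}M^n\Phi(M).
$$
\end{lem}
\begin{proof}
Form an infinite word from independent uniform letters in $\{0,\ldots,M-1\}$. At most one prefix arrives at $M$, so $\Phi(M)$ is the probability that one does. In that event every prefix is an $R$-ascent sequence. Hence $\Phi(M)\le\#\RA_n/M^n$.

Conversely, a member of $\RA_n$ of level $M$ consists of some $\al$ arriving at $M$, followed by $n-|\al|$ letters less than $M$. There are at most $M^n\Phi(M)$ such words.
\end{proof}

The next lemma is the usual Perron--Frobenius change of measure.

\begin{lem}\label{tilt}
Suppose that $R$ contains a pair of letters less than $m$. Let $u>0$ and $N=\rho_m(u)$, and let $\phi$ be a positive right eigenvector. Extend it to all letters by $\phi(a)=N^{-1}\sum_{b<m}K(a,b)\phi(b)$. Then for every letter $a$ and $k\ge1$,
$$
\sum_\beta N^{-|\beta|}\phi(\text{last letter of }\beta)=u^{-k}\phi(a).
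$$
The sum is over words $\beta$ with letters less than $m$ such that the final step of $a\beta$ is its $k$th ascent. Moreover, the ratio of any two values of $\phi$ is at most $\max(u,1/u)$.
\end{lem}
\begin{proof}
The numbers $K(a,b)\phi(b)/(N\phi(a))$ are transition probabilities. They are positive, so the chain almost surely makes $k$ ascents. The identity expresses this fact. The last assertion is immediate from the formula for $\phi(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Fix $M$ and choose $2=m_0<\dots<m_s=M$ so that $s$ and the gaps $k_i=m_{i+1}-m_i$ are $O(\sqrt M)$. Consider the words which extend a given sequence arriving at $m_i$ to one arriving at $m_{i+1}$. They include all the words of Lemma~\ref{tilt} for $(m,k)=(m_i,k_i)$, and they are included among those for $(m_{i+1},k_i)$. If each letter has weight $1/M$, their total weight therefore lies between
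$$
u_{m_i}^{-k_i-1}\quad\text{and}\quad u_{m_{i+1}}^{-k_i+1}.
$$
Multiply these bounds, including a factor $1/M$ for the initial zero. Since $\log u_m$ is monotone and lies in $[0,2\log M]$, we get
$$
\log\Phi(M)=-\sum_{m=2}^{M-1}\log u_m+O(\sqrt M\log M).
$$
Now apply Lemma~\ref{sandwich}.
\end{proof}

A rule is a {\em tournament} if it contains no pair $(a,a)$ and exactly one of $(a,b)$ and $(b,a)$ whenever $a\ne b$.

\begin{cor}\label{tour}
For every tournament,
$$
\log\frac6{\pi^2}-O\Big(\frac{\log n}{\sqrt n}\Big)\le\frac1n\log\frac{\#\RA_n}{n!}\le\log\frac1{2\log2}+O\Big(\frac{\log n}{\sqrt n}\Big).
$$
Both constants are attained.
\end{cor}
\begin{proof}
Let $E$ be the adjacency matrix on the letters less than $m$, and put $z=(u_m-1)/M$. If the Perron vector has sum $M$, then $\phi=\mathbf1+zE\phi$. Iterating and adding the coordinates gives
$$
M\ge\sum_{k\ge0}W_kz^k,
$$
where $W_k$ counts the directed walks with $k$ edges. Every finite tournament has a Hamiltonian path, so $W_k\ge\binom m{k+1}$. Both inequalities are equalities for the rule $a<b$. That rule therefore has the largest $u_m$, and the lower bound follows from Theorem~\ref{general} and~\eqref{zag}.

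A Perron root is at most the largest eigenvalue of the symmetric part of the matrix. So $\rho_m(u)\le m(1+u)/2$ for $u\ge1$, and $u_m\ge2M/m-1$. This yields $\sum\log u_m\ge2M\log2-O(\log M)$, and hence the upper bound.

Finally, for $a<b$ put $(a,b)$ in $R$ if $b-a$ is odd, and $(b,a)$ otherwise. Every row sum of $K_m(u)$ is at least $(m/2-1)(1+u)$. Thus $u_m\le2M/(m-2)-1$ for $m\ge3$, and the upper constant is attained.
\end{proof}

\section{The growth function}\label{growth}

For $h\ge0$ let $q_h$ be the continuous solution of
$$
q_h(y)=1\quad(y\le0),\qquad q_h'(y)=-q_h(y-h)\quad(y>0).
$$
Explicitly, $q_h(y)=1+\sum_{j\ge1}(-1)^j(y-(j-1)h)_+^j/j!$. As long as it is positive, $q_h$ decreases on $y>0$ and satisfies $q_h\le-q_h'\le1$. For $u>1$ let $T=T(h,u)$ be the first time that $q_h=1/u$, and let $\ka=\ka(h,u)$ be the value of $-q_h'/q_h$ at that time. Both are continuous, and
\begin{equation}\label{Tbasic}
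1-\frac1u\le T\le\log u,\qquad \ka=u\,q_h(T-h)\ge1,\qquad \frac{\partial T}{\partial u}=\frac1{u\ka}.
\end{equation}
Define
\begin{equation}\label{gadef}
\La(\ep)=\int_1^\infty\frac{T(\ep(u-1),u)}{u(u-1)}\,du,\qquad
\ga(\de)=\max_{Y>0}\big(1+\log Y-Y\La(\de/Y)\big).
\end{equation}
For example, $T(0,u)=\log u$, so $\La(0)=\pi^2/6$. If $\ep\ge1$ then $T=1-1/u$ in the integral, so $\La(\ep)=1$. We will also need
$$
D(\ep)=\int_1^\infty\Big(\frac1\ka+\frac T{u-1}\Big)\frac{du}{u^2},\qquad p(\ep)=1-\frac{(1-\ep)_+^2}2,
$$
where $T$ and $\ka$ are evaluated at $(\ep(u-1),u)$. Again $D(0)=\pi^2/6$, and $D(\ep)=1$ for $\ep\ge1$.

\begin{thm}\label{gamma}
The function $\ga$ has the following properties.
\begin{enumerate}
\item[(a)] It increases strictly on $[0,1]$ and vanishes on $[1,\infty)$. The maximum in~\eqref{gadef} is attained only at $Y=1/D(\ep)$, where $\ep$ is the unique solution of $\ep/D(\ep)=\de$.
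\item[(b)] As $\de\to0$,
$$
\ga(\de)=\log\frac6{\pi^2}+\frac\de2\log^2\de+O\Big(\de\log\frac1\de\Big).
$$
\item[(c)] It is real analytic on $(0,\infty)$ except at the points $\de_k=1/(kD(1/k))$ for $k\ge1$. At $\de_k$ it has $2k+1$ continuous derivatives and the next derivative jumps. As $\de\uparrow\de_1=1$ we have $\ga(\de)\sim-(1-\de)^4/24$.
\end{enumerate}
\end{thm}

We first show that a longer delay makes the solution fall faster.

\begin{lem}\label{compare}
\begin{enumerate}
\item[(a)] Let $f$ be continuous and equal to $1$ for $y\le0$. Suppose $f'(y)=-f(y-h(y))$ for $y>0$ outside a discrete set, where $h$ is piecewise continuous and $0\le h_1\le h(y)\le h_2$. Then $f$ first reaches $1/u$ between the times $T(h_2,u)$ and $T(h_1,u)$.
\item[(b)] If $h<h'$ then $\ka(h,u)\le\ka(h',u)$ and $T(h,u)\ge T(h',u)$. Both inequalities are strict when $h<1-1/u$.
\item[(c)] For $h\le1/4$ we have $\ka=1+O(h)$ and $T=(1+O(h))\log u$. Moreover $T=(1-h)\log u+O(h^2(1+\log u))$.
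\end{enumerate}
\end{lem}
\begin{proof}
(a) While $f$ is positive, the rate $r=-f'/f$ satisfies
\begin{equation}\label{rate}
r(y)=\exp\int_{y-h(y)}^yr\qquad(y>0),
\end{equation}
with $r=0$ for $y<0$. Let $\tilde r$ be the rate for a pointwise larger delay. On a compact interval where both solutions are positive,~\eqref{rate} gives $(r-\tilde r)_+(y)\le C\int_0^y(r-\tilde r)_+$. Gronwall's inequality shows that $r\le\tilde r$, which proves (a).

(b) If $1-1/u\le h$ then both values of $\ka$ equal $u$. If $h<1-1/u\le h'$ then $\ka(h,u)<u=\ka(h',u)$. Suppose that equality first recurs at some larger $u$. Down to the value $1/u$, the function $q_{h'}$ takes no longer than $q_h$ to pass between any two values. Since $h'>h$ and $T(h,u)>h$, it follows that
$$
q_{h'}(T(h',u)-h')>q_h(T(h,u)-h).
$$
This contradicts the assumed equality. The statement about $T$ follows by integrating the last formula in~\eqref{Tbasic}.

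(c) As long as $r\le2$, equation~\eqref{rate} gives $r\le e^{2h}<2$. So this bound always holds. Substituting it back gives $r\le1+h+O(h^2)$. Also $r\ge1$ for $y>0$, and $r\ge1+h$ for $y\ge h$. Now use $\log u=\int_0^Tr$.
\end{proof}

\begin{lem}\label{Lambda}
The function $D$ is continuous and nonincreasing, and $D=\La-\ep\La'$ for $\ep>0$. As $\ep\to0$,
$$
\La(\ep)=\frac{\pi^2}6-\frac\ep2\log^2\ep+O\Big(\ep\log\frac1\ep\Big),\qquad \La'(\ep)=O(\log^2\ep).
$$
\end{lem}
\begin{proof}
Continuity follows from dominated convergence, and monotonicity from Lemma~\ref{compare}(b). The substitution $u=1+Yh$ gives
$$
Y\La(1/Y)=\int_0^\infty T(h,1+Yh)\,\frac Y{1+Yh}\,\frac{dh}h .
$$
By~\eqref{Tbasic} we may differentiate under the integral, and the derivative in $Y$ is $D(1/Y)$. This is the stated identity.

Split the integrals defining $\La$ and $D$ at $u_0=1+1/(4\ep)$. The parts beyond $u_0$ are $O(\ep\log(1/\ep))$. On the remaining parts use Lemma~\ref{compare}(c). We obtain
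$$
\La(0)-\La(\ep)=\ep\int_1^{u_0}\frac{\log u}u\,du+O\Big(\ep\log\frac1\ep\Big),\qquad D(0)-D(\ep)=O\Big(\ep\log\frac1\ep\Big).
$$
Both estimates follow, since $\ep\La'=\La-D$.
\end{proof}

There is a second expression for $\La$. Let $y_\ep(u)=T(\ep(u-1),u)/(u-1)$. For $\ep>0$ this is continuously differentiable and $\ka>1$. Since $\partial T/\partial h\le0$,
$$
(u-1)^2y_\ep'(u)\le\frac{u-1}{u\ka}-T<0 .
$$
So $y_\ep$ decreases from $1$ to $0$, as does $y_0(u)=\log u/(u-1)$. Define $U(y,\ep)=\log u$ when $y=y_\ep(u)$. Computing an area in two ways, and using $y_\ep(u)\le y_0(u)\le u^{-1/2}$, we have
\begin{equation}\label{area}
\La(\ep)=\int_0^1U(y,\ep)\,dy,\qquad 0\le U(y,\ep)\le2\log(1/y).
\end{equation}
For $\ep>0$ the series for $q_h$ shows that $u=e^U$ satisfies
\begin{equation}\label{Hdef}
H(y,\ep,u):=u\sum_{j\ge1}(1-u)^{j-1}\frac{(y-(j-1)\ep)_+^j}{j!}=1 .
\end{equation}
At this root $\partial H/\partial y>0$, so $y_\ep'<0$ implies $\partial H/\partial u>0$. At $y=u=1$ these two derivatives are $1$ and $p(\ep)$. By the implicit function theorem, $U$ extends slightly beyond $y=1$ and has locally Lipschitz first derivatives for $y,\ep>0$. Furthermore,
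\begin{equation}\label{Uend}
U(1,\ep)=0,\qquad \frac{\partial U}{\partial y}(1,\ep)=-\frac1{p(\ep)},\qquad U(y,\ep)=-\log y\quad\text{for }y\le\ep .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{gamma}]
(a) The function being maximized has derivative $1/Y-D(\de/Y)$, which strictly decreases. This identifies the maximizer and shows that it lies in $[6/\pi^2,1]$. If $\de\ge1$ it is $Y=1$, and $\ga(\de)=0$. If $\de<1$ then $\ep<1$. Lemma~\ref{compare}(b) shows that $\La$ strictly decreases on $[0,1]$, so increasing $\de$ with $Y$ fixed increases the value.

(b) Insert the expansion of Lemma~\ref{Lambda} in~\eqref{gadef}. It is uniform for $Y\in[6/\pi^2,1]$.

(c) For $(k-1)\ep\le y\le k\ep$, the function $H$ is a polynomial $H_k$ formed from the terms with $j\le k$. So there $U$ agrees with a function $U_k$ that continues analytically across the boundaries with $y>0$. By~\eqref{area}, $\La$ agrees for $1/k\le\ep\le1/(k-1)$ with
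$$
\La_k(\ep)=\sum_{i<k}\int_{(i-1)\ep}^{i\ep}U_i\,dy+\int_{(k-1)\ep}^1U_k\,dy ,
$$
which is analytic in a neighborhood of that interval. Here $\La_1=1$, on the interval $\ep\ge1$.

Let $s=1-k\ep\downarrow0$ and $p=p(1/k)$. We have
$$
H_{k+1}-H_k=u(1-u)^k\frac{(y-k\ep)^{k+1}}{(k+1)!}.
$$
For $k\ep<y<1$, equation~\eqref{Uend} gives $u-1\sim(1-y)/p$. The mean value theorem gives $U_{k+1}-U_k\sim-(H_{k+1}-H_k)/p$, uniformly in $y$. A beta integral now yields
\begin{equation}\label{jump}
\La_{k+1}-\La_k=\int_{k\ep}^1(U_{k+1}-U_k)\,dy\sim\frac{(-1)^{k+1}k!}{p^{k+1}(2k+2)!}\,s^{2k+2}.
\end{equation}
In particular $\La$ has three continuous derivatives for $\ep>0$.

The maximum in~\eqref{gadef} is nondegenerate, since the second derivative is at most $-1/Y^2$. So each $\La_k$ produces an analytic branch $\ga_k$ of $\ga$. The maximizers for $\ga_k$ and $\ga_{k+1}$ agree to first order at $\de_k$, and $d\de/d\ep=(D-\ep D')/D^2>0$. The difference $\ga_{k+1}-\ga_k$ lies between the values of $-Y(\La_{k+1}-\La_k)$ at these two maximizers. By~\eqref{jump} it vanishes to order exactly $2k+2$. At $\de_1$ we have $Y=p=d\de/d\ep=1$, which gives the last assertion.
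\end{proof}

\section{The uniform estimate}\label{unif}

\begin{thm}\label{main}
For $n\ge2$ and $0\le d\le n$,
$$
\#\dA_n=n!\,\exp\big(n\ga(d/n)+O(\log^2n)\big),
$$
with an absolute implied constant.
\end{thm}

The case $d=0$ follows from~\eqref{zag}, so from now on $d\ge1$ and the rule is $b>a-d$. Then $K_m(0)$ is nilpotent and $\rho_m(u)\ge u$. So for every real $N>1$ and every $m\ge1$ there is a unique $u_m>0$ with $\rho_m(u_m)=N$. Put $z_m=(u_m-1)/N$. These numbers decrease with $m$ and are positive for $m<N$.

Define polynomials by $Q_j=1$ for $j\le0$ and $Q_j=Q_{j-1}-zQ_{j-d}$ for $j\ge1$. By Pascal's rule,
\begin{equation}\label{Qsum}
Q_m(z)=\sum_{j\ge0}\binom{m-(j-1)(d-1)}j(-z)^j\qquad(m\ge0),
\end{equation}
where $\binom xj=0$ for $x<j$. Telescoping the recursion gives
\begin{equation}\label{tele}
z\sum_{0\le b<m}Q_{b-d+1}(z)=1-Q_m(z).
\end{equation}
Normalize the Perron vector $\phi_m$ of $K_m(u_m)$ to have sum $N/u_m$. The eigenvalue equation becomes $\phi_m(a)=1-z_m\sum_{b\le a-d}\phi_m(b)$. Comparison with~\eqref{tele} shows that
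\begin{equation}\label{eig}
\phi_m(a)=Q_{a-d+1}(z_m)\quad(0\le a<m),\qquad Q_m(z_m)=1/u_m .
\end{equation}
For $m<N$, positivity of $\phi_m$ implies that $Q_0,\ldots,Q_m$ decrease from $1$ to $1/u_m$ at $z=z_m$.

Let $X_m(a)$ be the sum of $N^{-|\al|}$ over sequences which arrive at $m$ and end in $a$. We regard the empty sequence as ending in $0$. Lemma~\ref{tilt} with $k=1$ says that $\sum_bX_{m+1}(b)\phi_m(b)=u_m^{-1}\sum_aX_m(a)\phi_m(a)$. Let $\nu_m$ be the probability distribution on $\{0,\ldots,m-1\}$ proportional to $X_{m+1}\phi_m$. We obtain the exact formula
\begin{equation}\label{product}
\sum_aX_M(a)\phi_M(a)=\prod_{m=1}^{M-1}\frac{e_m}{u_m},\qquad e_m=\sum_b\nu_m(b)\frac{\phi_{m+1}(b)}{\phi_m(b)}.
\end{equation}
If $N=M$ then $\phi_M=1$ and the left side is $\Phi(M)$.

\begin{lem}\label{error}
If $N=M\ge2$ then $0\le\sum_{m<M}\log e_m=O(\log^2M)$, uniformly in $d$.
\end{lem}
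\begin{proof}
Let $r_j=Q_{j-1}/Q_j$. Then $r_j=1$ for $j\le0$, and for $j\ge1$,
\begin{equation}\label{rrec}
1/r_j=1-z\,r_{j-1}r_{j-2}\cdots r_{j-d+1}.
\end{equation}
By induction, for $j\le m$ and $0\le z\le z_m$, the ratio $r_j$ is finite, at least $1$, and nondecreasing in both $j$ and $z$. Hence
$$
1\le e_m\le Q_{m-d}(z_{m+1})/Q_{m-d}(z_m).
$$
As $z_M=0$, the product of the upper bounds is $\prod_{m=2}^{M-1}r_{m-d}(z_m)$.

Fix $m$ and $z=z_m$, so that $r_1\cdots r_m=u_m$. Equation~\eqref{rrec} gives $r_j\ge e^z$ for $1\le j\le m$, whence $z\le(\log u_m)/m$. If $zd\le1/8$, induction using $1-ze^{1/4}\ge e^{-2z}$ gives $r_j\le e^{2z}$. If $zd>1/8$, then $1/d<8z$, and we can bound $r_{m-d}$ as follows. Applying~\eqref{rrec} at $j=m$ and using monotonicity gives
$$
z\,r_{m-d}^{\,d}\le z\,r_m r_{m-1}\cdots r_{m-d+1}=r_m-1,\qquad r_{m-d}^{\,d}\le u_m .
$$
The second inequality shows that $\log r_{m-d}\le(\log M)/d$, because $u_m\le u_1=M$. This case occurs only for $m\le(\log u_m)/z<8d\log M$, so it contributes at most $8\log^2M$ in total. The first case contributes at most $\sum_{m<M}2(\log M)/m$.
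\end{proof}

\begin{lem}\label{squeeze}
For $1\le m<N$,
$$
U\Big(\frac mN,\frac dN\Big)\le\log u_m\le U\Big(\frac mN,\frac{d-1}N\Big).
$$
\end{lem}
\begin{proof}
Let $z=z_m$, and let $f$ be the piecewise linear function with $f(jz)=Q_j(z)$. For $j\ge1$ and $(j-1)z<y<jz$ we have $f'(y)=-f((j-d)z)$. So Lemma~\ref{compare}(a) applies with delays between $(d-1)z$ and $dz$. Since $f$ first reaches $1/u_m$ at time $mz$, division by $u_m-1=Nz$ gives
$$
y_{d/N}(u_m)\le m/N\le y_{(d-1)/N}(u_m).
$$
The result follows because $y_\ep$ is decreasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $N=M$ and sum Lemma~\ref{squeeze} over $m$. By~\eqref{area} and the monotonicity of $U$ in $y$,
$$
M\La(d/M)-O(\log M)\le\sum_{m=1}^{M-1}\log u_m\le M\La((d-1)/M).
$$
The two bounds differ by $O(\log^2M)$, by Lemma~\ref{Lambda} and the constancy of $\La$ on $[1,\infty)$. Equation~\eqref{product} and Lemma~\ref{error} now give
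\begin{equation}\label{Phi}
\log\Phi(M)=-M\La(d/M)+O(\log^2M).
\end{equation}
By~\eqref{gadef}, the maximum of $n\log M-M\La(d/M)$ over real $M$ is $n\log n-n+n\ga(d/n)$. It is attained in $[6n/\pi^2,n]$, and rounding $M$ up changes the value by $O(1)$. Lemma~\ref{sandwich} and Stirling's formula finish the proof.
\end{proof}

Combining this with Theorem~\ref{gamma}(b) and~\eqref{zag} gives the effect of a small difference.

\begin{cor}\label{small}
If $d\to\infty$ and $d/n\to0$, then
$$
\log\frac{\#\dA_n}{\#\A_n}\sim\frac d2\log^2\frac nd .
$$
\end{cor}

\section{Large differences}\label{large}

When $d$ is proportional to $n$, the error in Theorem~\ref{main} converges to a constant. To describe it, fix $\ep>0$ and put
$$
\psi_y(x)=1+\sum_{j\ge1}\big(1-e^{U(y,\ep)}\big)^j\frac{(x-j\ep)_+^j}{j!}\qquad(0\le x\le y).
$$
Let $\pi_y$ be the probability density on $[0,y]$ proportional to $\psi_y(x)\int_0^{\min(x+\ep,y)}\psi_y(y-a)\,da$. Define
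$$
B(\ep)=\exp\Big(\frac{\La'(\ep)}2+\int_0^1\!\!\int_0^y\frac{\partial\log\psi_y(x)}{\partial y}\,\pi_y(x)\,dx\,dy\Big),\qquad V(\ep)=D(\ep)-\ep D'(\ep).
$$
The integrand vanishes for $y\le\ep$, and $V\ge D\ge1$.

\begin{thm}\label{sharp}
Suppose that $d\le n$ and $d/n\to\de\in(0,1]$. Evaluate $B,D,V,p$ at the solution $\ep$ of $\ep/D(\ep)=\de$. Then
$$
\#\dA_n\sim\frac B{\sqrt{pVD}}\;n!\,e^{n\ga(d/n)}.
$$
Let $Y_n$ be the maximizer in the definition of $\ga(d/n)$. For uniformly random $\al\in\dA_n$, the variable $(\dasc\al-nY_n)/\sqrt n$ converges in law to a centered, possibly degenerate, normal variable with variance $(1/V-p)/D$.
\end{thm}

\begin{lem}\label{adiabatic}
Suppose that $N\to\infty$ through real values, $d/N\to\ep\in(0,\infty)$, and $M=N+O(\sqrt N)$. Then
$$
G_M(1/N)\sim B(\ep)\sqrt{2\pi N}\,\exp\Big(-N\La(d/N)+\frac{(M-N)^2}{2p(\ep)N}\Big).
$$
\end{lem}
\begin{proof}
We estimate the factors in~\eqref{product}. Put $\ep'=(d-\frac12)/N$. We claim that
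\begin{equation}\label{um}
\log u_m=U(m/N,\ep')+O(N^{-2})\qquad(1\le m\le M).
\end{equation}
For $m<d$ there is no error, since $u_m=N/m$. Let $m\ge d$. If $m<N$, Lemma~\ref{squeeze} shows that the error is $o(1)$. If $m\ge N$, then $u_m\le1$, and the symmetric part of $K_m(u_m)$ has entries at most $(1+u_m)/2$. So $2N/m-1\le u_m\le1$, and again the error is $o(1)$.

By~\eqref{Qsum} and~\eqref{tele}, the normalization of $\phi_m$ reads
$$
u_m\sum_{j\ge1}(1-u_m)^{j-1}N^{-j}\binom{m-(j-1)(d-1)}j=1 .
$$
The sum has boundedly many terms. Expanding each binomial coefficient about the mean of its $j$ factors shows that the left side is $H(m/N,\ep',u_m)+O(N^{-2})$. Since $\partial H/\partial u>0$ at the root, this proves~\eqref{um}.

The function $U+\log y$ has a Lipschitz derivative, vanishes near $y=0$, and is $o(1)$ at $y=M/N$. Apply the trapezoidal rule to it and Stirling's formula to $-\log y$. Together with~\eqref{area} and~\eqref{Uend}, this gives
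\begin{align*}
\prod_{m<M}u_m^{-1}&\sim\sqrt{2\pi N}\exp\Big(-N\int_0^{M/N}U(y,\ep')\,dy\Big)\\
&\sim\sqrt{2\pi N}\exp\Big(-N\La(d/N)+\frac{\La'(\ep)}2+\frac{(M-N)^2}{2p(\ep)N}\Big).
\end{align*}

Next consider $e_m$, which equals $1$ for $m\le d$. For $m\ge d$, both $u_m$ and the entries of $\phi_m$ are bounded away from $0$ and $\infty$. Write $y=m/N$, and use the parameter $d/N$ in $\psi_y$. Equations~\eqref{Qsum}, \eqref{eig} and~\eqref{um} give
\begin{equation}\label{ratio}
\phi_m(b)=\psi_y(b/N)+O(N^{-1}),\qquad
\frac{\phi_{m+1}(b)}{\phi_m(b)}=1+\frac1N\frac{\partial\log\psi_y(b/N)}{\partial y}+O(N^{-2}).
\end{equation}

Let $\Pi_m$ be the Markov kernel obtained by running the chain of Lemma~\ref{tilt} until its next ascent. A step to any of the top $d$ letters is an ascent, and each such step has probability at least $c/N$ for some fixed $c>0$. So $\Pi_m$ contracts total variation distance by a factor bounded away from $1$. Since $K(a,b)=K(m-1-b,m-1-a)$, the left Perron vector is $\phi_m(m-1-a)$. Conditioning a stationary step on being an ascent shows that the stationary law of $\Pi_m$ is
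$$
\mu_m(b)\ \propto\ \phi_m(b)\sum_{0\le a<\min(b+d,m)}\phi_m(m-1-a).
$$
By~\eqref{ratio}, the laws $\mu_m$ and $\mu_{m+1}$ are at distance $O(1/N)$.

Now $\nu_{m+1}$ is obtained by reweighting $\nu_m$ by $\phi_{m+1}/\phi_m=1+O(1/N)$ and then applying $\Pi_{m+1}$. Also $\nu_d=\mu_d$, both being uniform. The contraction therefore keeps $\nu_m$ within $O(1/N)$ of $\mu_m$. By~\eqref{ratio}, $\sum\log e_m$ is within $o(1)$ of a Riemann sum for the double integral in $B(\ep)$. Finally $\phi_M\to1$ uniformly, so the left side of~\eqref{product} is asymptotic to $G_M(1/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $N=nY_n$, so that $ND(d/N)=n$ and $d\le N$. Put
$$
Z=B\sqrt{2\pi N}\,N^ne^{-N\La(d/N)}\sim\frac B{\sqrt D}\,n!\,e^{n\ga(d/n)}.
$$
Fix a large $L$ and let $M=\lceil N-L\sqrt N\rceil$. Choose a sequence arriving at $M$ with probability proportional to $N^{-|\al|}$, and call its length $\tau$. For fixed real $s$ let $N'=Ne^{-s/\sqrt N}$. Taylor's formula gives
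$$
N'\La(d/N')=N\La(d/N)-sn/\sqrt N+Vs^2/2+o(1).
$$
Applying Lemma~\ref{adiabatic} at $N'$ and at $N$, we find
$$
\mathbb E\,e^{s(\tau-n)/\sqrt N}\longrightarrow\exp\Big(-\frac{Ls}p+\frac{\sigma^2s^2}2\Big),\qquad\sigma^2=\frac1p-V .
$$
Thus $\sigma^2\ge0$, and $\xi=(n-\tau)/\sqrt N$ is asymptotically normal with mean $L/p$ and variance $\sigma^2$. So $x=p\xi-L$ is asymptotically centered normal with variance $p^2\sigma^2$.

Suppose $0\le j=n-\tau\le16L\sqrt N$. Extend the sequence by $j$ letters, each chosen uniformly among those allowed. The number of possible extensions is the expected product of the $j$ levels at which these choices are made. The letters can be coupled with independent uniform letters less than $M$ so that the expected number of discrepancies is $O(1)$. Two independent letters form an ascent with probability $p+o(1)$. Hence, in probability, the level after $i$ steps is $M+pi+o(\sqrt N)$ for all $i\le j$. The product of the levels divided by $N^j$ is bounded. It follows, uniformly in the starting sequence, that there are
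$$
(1+o(1))N^je^{-L\xi+p\xi^2/2}=(1+o(1))N^je^{(x^2-L^2)/(2p)}
$$
extensions, and almost all have level $N+x\sqrt N+o(\sqrt N)$.

Multiplying by $G_M(1/N)$ and averaging, the number of members of $\dA_n$ so obtained is
$$
(1+o(1))\,Z\;\mathbb E\big[e^{x^2/(2p)};\ -L\le x\le(16p-1)L\big],
$$
where $x$ now has its limiting law. As $L\to\infty$ the expectation tends to $(1-p\sigma^2)^{-1/2}=(pV)^{-1/2}$. The reweighted law of $x$ is normal with variance $p^2\sigma^2/(pV)=1/V-p$. Both assertions will follow once we show that the omitted sequences number at most $\eta_LZ$ for large $n$, where $\eta_L\to0$.

First consider those whose level differs from $N$ by at least $L\sqrt N$. Take a sequence of length $n$ with level in $(M'-\sqrt N,M']$, where $N/2\le M'\le2n$ is an integer. Append independent uniform letters less than $M'$. With probability bounded below, the next $6\lceil\sqrt N\rceil$ letters are all less than $M'-\sqrt N$ and contain at least $\sqrt N$ ascents. Indeed, each disjoint pair is an ascent with probability at least $1/2$. The interpretation of $\Phi$ in Lemma~\ref{sandwich} shows that there are $O(M'^n\Phi(M'))$ such sequences.

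Lemma~\ref{adiabatic}, applied along subsequences, gives $\Phi(M')=O(\sqrt n\,e^{-M'\La(d/M')})$ uniformly in this range. The function $n\log M'-M'\La(d/M')$ has its maximum at $N$ and second derivative at most $-n/M'^2$. So our bound is $O(Ze^{-(M'-N)^2/(8n)})$. Summing over blocks of length about $\sqrt N$ gives what we need. Levels below $N/2$ contribute $o(Z)$ by~\eqref{Phi} and the same concavity.

The other omitted sequences have $j>16L\sqrt N$, but at most $2L\sqrt N$ ascents in the last $j$ steps. In the random extension, each disjoint pair of steps contains an ascent with conditional probability at least $1/2$. By Chernoff's bound, the number of such extensions is at most $(N+L\sqrt N)^je^{-cj}=o(N^j)$. Their total is $o(N^nG_M(1/N))=o(Z)$.
\end{proof}

At $\ep=1$ we have $B=D=V=p=1$. So Theorem~\ref{gamma}(c) locates the point at which almost every inversion sequence becomes a $d$-ascent sequence.

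\begin{cor}
If $d\le n$ and $(n-d)/n^{3/4}\to c<\infty$, then $\#\dA_n/n!\to e^{-c^4/24}$.
\end{cor}

\section{Generating functions}\label{gf}

The polynomials $Q_m$ also solve the two generating function problems of~\cite{DS}. The case $d=0$ is known, so we keep $d\ge1$. Both solutions iterate a kernel equation, a technique used for the knight's walk by Bousquet-M\'elou and Petkov\v sek~\cite{BP}.

Let $w(\la)=\la^d/(d\la-d+1)$. Since $\sum_{m\ge0}Q_{m-d+1}x^m=1/(1-x+zx^d)$, partial fractions give
\begin{equation}\label{roots}
Q_m(z)=\sum_{\la^d-\la^{d-1}+z=0}w(\la)\la^m\qquad(m\ge0)
\end{equation}
whenever the roots are simple and nonzero.

Let $\mathbb K$ be an algebraic closure of $\mathbb Q(t)$. The polynomial $\la^d-\la^{d-1}+t(v-1)$ has simple nonzero roots at $v=0$. They lift to power series $\la_1(v),\ldots,\la_d(v)\in\mathbb K[[v]]$. Each level contains finitely many sequences, so
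$$
F(v)=\sum_\al t^{|\al|}v^{\ell(\al)}=v+v^2\sum_{n\ge1}\sum_{\al\in\dA_n}t^nv^{\dasc\al}
$$
also lies in $\mathbb K[[v]]$.

\begin{thm}\label{Fthm}
We have
$$
F(v)=\sum_{k\ge0}\ \sum_{i_1,\ldots,i_k=1}^d v_k(1-v_k)\prod_{j=1}^kv_{j-1}\,w\big(\la_{i_j}(v_{j-1})\big),
$$
where $v_0=v$ and $v_j=v_{j-1}\la_{i_j}(v_{j-1})$.
\end{thm}
\begin{proof}
Let $z=t(v-1)$. Give a sequence $\al$ of level $m$ and last letter $a$ the weight $t^{|\al|}v^mQ_{a-d+1}(z)$. The empty sequence has weight $v$. By~\eqref{tele}, the one-letter extensions of $\al$ have total weight
$$
t^{|\al|}v^m\Big(\frac{v(1-Q_m)}{v-1}-1+Q_{a-d+1}\Big).
$$
Sum over $\al$, and note that each nonempty sequence extends exactly one other. Writing $F=\sum f_m(t)v^m$, we get
\begin{equation}\label{kernel}
\sum_{m\ge1}f_m(t)v^m\big(1-vQ_m(t(v-1))\big)=v(1-v).
\end{equation}
By~\eqref{roots}, this says that
$$
F(v)=v(1-v)+v\sum_{i=1}^dw(\la_i(v))F(v\la_i(v)).
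$$
Now iterate. The remainder after $k$ steps is divisible by $v^{k+1}$.
\end{proof}

For example, if $d=1$ then $w=1$ and $v_j=v_{j-1}(1+t-tv_{j-1})$. The formula begins $v+tv^2+(2t^2+t^3)v^3$, and the last coefficient records $00$, $01$ and $010$.

A sequence is {\em $d$-increasing} if all its steps are ascents. Let $\di_n$ count the $d$-increasing members of $\dA_n$, and put $I(y)=\sum_{n\ge0}\di_ny^n$. For $d=2$ these numbers count rooted duplication trees~\cite{DS}.

Given a nonzero complex Puiseux series $y$ of positive valuation, let $\theta_0(y)=1+O(y)$ solve $\theta^d(1-\theta)=y$, and put $x(y)=y/\theta_0(y)$. Then $\theta_0(y)$ is a root of $\theta^d-\theta^{d-1}+x(y)$. Call the other roots $\theta_1(y),\ldots,\theta_{d-1}(y)$, and let $\omega_i(y)=\theta_i(y)\,w(\theta_i(y))$.

\begin{thm}
We have
$$
I(y)=\sum_{k\ge0}(-1)^k\sum_{i_1,\ldots,i_k=1}^{d-1}\frac1{\omega_0(y_k)}\prod_{j=1}^k\frac{\omega_{i_j}(y_{j-1})}{\omega_0(y_{j-1})},
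$$
where $y_0=y$ and $y_j=x(y_{j-1})\,\theta_{i_j}(y_{j-1})$.
\end{thm}
\begin{proof}
A sequence of level $m$ has length at least $m-1$, with equality exactly when it is $d$-increasing. Put $v=x/t$ in~\eqref{kernel}, multiply by $t^2$, and set $t=0$. This gives
$$
\sum_{n\ge0}\di_nx^nQ_{n+1}(x)=1,
$$
which is equivalent to the alternating recursion in~\cite{DS}. By~\eqref{roots} it can be written as
$$
I(y)=\frac1{\omega_0(y)}\Big(1-\sum_{i=1}^{d-1}\omega_i(y)\,I\big(x(y)\theta_i(y)\big)\Big).
$$
If $d=1$ we are done. Otherwise let $y$ have valuation $s$. For $i\ge1$, the series $x\theta_i$ and $\omega_i$ have valuations $sd/(d-1)$ and $s(d+1)/(d-1)$, while $\omega_0$ is a unit. So iterating the last equation converges and gives the formula.
\end{proof}

\section{Comments and open questions}

\subsection{Small differences}

Theorem~\ref{sharp} requires $d/n$ to stay away from zero. For smaller $d$ we have not proved an asymptotic equivalent. In particular, when $d$ is bounded the error in Theorem~\ref{main} is as large as the term in Corollary~\ref{small}. There is some evidence that the method reaches further. Formally setting $\ep=0$ in Theorem~\ref{sharp} gives mean $6n/\pi^2$ and variance $3(12-\pi^2)n/\pi^4$, the values found for ascent sequences in~\cite{HJS}. The obstacle is that the contraction in Lemma~\ref{adiabatic} weakens as $d/N\to0$.

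\begin{problem}
Find an asymptotic equivalent for $\#\dA_n$ which holds uniformly for $0\le d\le n$.
\end{problem}

\subsection{Other rules}

Corollary~\ref{tour} determines the two extreme growth constants for tournaments, but not all the rules which achieve them.

\begin{problem}
Characterize the tournaments for which $(\#\RA_n/n!)^{1/n}\to6/\pi^2$.
\end{problem}

\begin{thebibliography}{BCDK}
\bibitem[BCD]{BCD} B. B\'enyi, A. Claesson and M. Dukes, Weak ascent sequences and related combinatorial structures, {\em European J. Combin.} 108 (2023), 103633.
\bibitem[BCDK]{BCDK} M. Bousquet-M\'elou, A. Claesson, M. Dukes and S. Kitaev, $(2+2)$-free posets, ascent sequences and pattern avoiding permutations, {\em J. Combin. Theory Ser. A} 117 (2010), 884--909.
\bibitem[BP]{BP} M. Bousquet-M\'elou and M. Petkov\v sek, Walks confined in a quadrant are not always D-finite, {\em Theoret. Comput. Sci.} 307 (2003), 257--276.
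\bibitem[Cal]{Cal} D. Callan, On ascent, repetition and descent sequences, arXiv:1911.02209.
\bibitem[CCS]{CCS} G. Cerbai, A. Claesson and B. Sagan, Modified difference ascent sequences and Fishburn structures, arXiv:2406.12610.
\bibitem[DS]{DS} M. Dukes and B. Sagan, Difference ascent sequences, arXiv:2311.15370.
\bibitem[HJ]{HJ} H.-K. Hwang and E. Y. Jin, Asymptotics and statistics on Fishburn matrices and their generalizations, arXiv:1911.06690.
\bibitem[HJS]{HJS} H.-K. Hwang, E. Y. Jin and M. Schlosser, Asymptotics and statistics on Fishburn matrices: dimension distribution and a conjecture of Stoimenow, arXiv:2012.13570.
\bibitem[HLR]{HLR} A. Holroyd, T. Liggett and D. Romik, Integrals, partitions, and cellular automata, {\em Trans. Amer. Math. Soc.} 356 (2004), 3349--3368.
\bibitem[KR]{KR} D. Kane and R. Rhoades, A proof of Andrews' conjecture on partitions with no short sequences, {\em Forum Math. Sigma} 7 (2019).
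\bibitem[Sta]{Sta} A. J. Stam, Generation of a random partition of a finite set by an urn model, {\em J. Combin. Theory Ser. A} 35 (1983), 231--240.
\bibitem[Zag]{Zag} D. Zagier, Vassiliev invariants and a strange identity related to the Dedekind eta-function, {\em Topology} 40 (2001), 945--960.
\bibitem[ZZ]{ZZ} Y. Zang and R. D. P. Zhou, Difference ascent sequences and related combinatorial structures, preprint, 2024.
\end{thebibliography}

\end{document}
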